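\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bdot}[1]{\filldraw[fill=black] (#1) circle (0.13);}
\newcommand{\wdot}[1]{\filldraw[fill=white] (#1) circle (0.13);}
\newcommand{\mk}[1]{\node at (#1) {$\times$};}

\title{Plabic Graphs for Maximal Isotropic Grassmannians}
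\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Postnikov's plabic graphs parametrize the cells of the totally nonnegative Grassmannian, and Karpman showed that mirror-symmetric plabic graphs do the same for the Lagrangian Grassmannian. We extend Karpman's theorem to the maximal isotropic Grassmannians of all classical types. The main case is the type $D$ variety $\OG(n,2n)$, whose total positivity is not inherited from type $A$. For this case we introduce \emph{marked plabic graphs}, which may have sources and sinks along one boundary face. The positive weightings of any such graph map onto a single cell of Lusztig's totally nonnegative part, and every cell arises. For a reduced graph this map is a homeomorphism modulo gauge, and with complex weights it is an open immersion into a projected Richardson variety. Any two reduced graphs for a cell are related by a short list of local moves.
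\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every partial flag variety has a \emph{totally nonnegative part}, introduced by \citet{Lus98}. Its intersections with the open projected Richardson varieties are cells \citep{Rie99}, which can be parametrized by products of group elements \citep{MR04}. For the Grassmannian, \citet{Pos06} found a much more flexible description. A planar bicolored, or \emph{plabic}, graph has a \emph{boundary measurement map}, which sends its positive edge weights onto one cell. For a reduced graph this map is a homeomorphism modulo gauge, and the reduced graphs for a cell are connected by local moves. With complex weights, the map is an open immersion into a positroid variety \citep{MS17}.

\citet{Kar18} carried this theory over to the Lagrangian Grassmannian, the variety of maximal isotropic subspaces for a symplectic form. Her main theorem says that symmetric weightings of a reduced symmetric plabic graph parametrize a projected Richardson variety birationally, and its totally nonnegative part homeomorphically. She also proved that symmetric local moves connect the graphs for a given cell. The proofs use a pinning of $\mathrm{Sp}(2n)$ compatible with that of $\mathrm{SL}(2n)$. No such pinning exists in type $D$ \citep{BBEG24}.

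In this paper we remove the hypothesis that the form is symplectic. Nearly all of the work concerns $\OG(n,2n)$. We use plabic graphs with $n$ boundary vertices and a third kind of interior vertex, called a \emph{mark}. Marks have degree two, and must lie on the face between boundary vertices $n$ and $1$. The boundary measurements are spinor coordinates rather than Pl\"ucker coordinates. We prove the following in Theorems \ref{main} and \ref{immersion}.
\begin{enumerate}
\item The positive weightings of any marked plabic graph map onto exactly one totally nonnegative cell of $\OG(n,2n)$. Every cell comes from a reduced graph.
\item For a reduced graph, this map is a homeomorphism modulo gauge. It is defined for all nonzero complex weights, and gives an open immersion into the corresponding projected Richardson variety.
\item Two reduced graphs give the same cell if and only if they are related by Postnikov's moves, cancellation of marks, and the two moves in Figure \ref{moves}.
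\end{enumerate}
The odd orthogonal Grassmannian is much easier. Its cells are parametrized by the halves of Karpman's graphs (Theorem \ref{odd}). Thus her theorem holds, with suitable graphs, in each of types $B$, $C$ and $D$. We do not treat isotropic subspaces of smaller dimension.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw (-1.9,0)--(1.9,0) (-0.8,0)--(0,1.2)--(0.8,0) (0,1.2)--(0,2.1);
\bdot{-0.8,0}\bdot{0.8,0}\wdot{0,1.2}\mk{0,0}
\draw[<->] (2.1,1)--(3.1,1);
\node at (2.6,-0.9) {(M5)};
\begin{scope}[xshift=5.2cm]
\draw (-1.9,0)--(1.9,0) (-0.8,0)--(0,1.2)--(0.8,0) (0,1.2)--(0,2.1);
\wdot{-0.8,0}\wdot{0.8,0}\bdot{0,1.2}\mk{0,0}\mk{-1.4,0}
\end{scope}
\begin{scope}[xshift=12cm]
\draw (-1.9,0)--(1.9,0) (-0.7,0)--(-0.7,1.3)--(0.7,1.3)--(0.7,0) (-0.7,1.3)--(-1.3,2.1) (0.7,1.3)--(1.3,2.1);
\bdot{-0.7,0}\wdot{0.7,0}\wdot{-0.7,1.3}\bdot{0.7,1.3}\mk{0,0}
\draw[<->] (2.1,1)--(3.1,1);
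\node at (2.6,-0.9) {(M6)};
\end{scope}
\begin{scope}[xshift=17.2cm]
\draw (-1.9,0)--(1.9,0) (-0.7,0)--(-0.7,1.3)--(0.7,1.3)--(0.7,0) (-0.7,1.3)--(-1.3,2.1) (0.7,1.3)--(1.3,2.1);
\wdot{-0.7,0}\bdot{0.7,0}\bdot{-0.7,1.3}\wdot{0.7,1.3}\mk{0,0}\mk{-1.4,0}\mk{1.4,0}
\end{scope}
\end{tikzpicture}
\caption{The two new moves. Crosses are marks, and the distinguished face lies below each picture.}
\label{moves}
\end{figure}

The cells in type $D$ were indexed by diagrams in \citep{LW08} and by affine Weyl group elements in \citep{HL15}. The parity condition in our indexing set is a form of the spin condition studied by \citet{Smi11}. \citet{BCE24} obtained positivity tests for $\OG(n,2n)$ from nonplanar networks with signed weights. \citet{Izo23} gave planar networks for the groups of types $B$ and $C$, and left type $D$ open. The isotropic loci in \citep{GP20} and \citep{She25} also have planar models, but they concern notions of positivity different from Lusztig's. It is classical that matchings of a planar graph are counted by Pfaffians; see \citep{Spe16}. Our induction builds on the bridge decompositions of \citet{ABCGPT16} and \citet{Lam15}.

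Section \ref{back} contains background, and Section \ref{bound} describes the strata by bounded affine permutations. Marked plabic graphs are defined in Section \ref{graphs} and reduced to a normal form in Section \ref{bridges}. Sections \ref{positivity} and \ref{complex} treat positive and complex weights, and Section \ref{typeB} treats type $B$.

\section{Background}\label{back}

\subsection{The orthogonal Grassmannian and spinors}

Write $[n]=\{1,\dots,n\}$, $a'=2n+1-a$ and $a^+=a+2n$. Give $\C^{2n}$ the symmetric form $\langle e_a,e_b\rangle=\delta_{a',b}$. Let $X_n=\OG(n,2n)$ be the variety of maximal isotropic subspaces, including both connected components.

Let $\mathbb S_n$ be the vector space with basis $\ket I$ for $I\subseteq[n]$. For $a\in[n]$, let $e_a$ send $\ket I$ to $(-1)^{|I\cap[a-1]|}\ket{I\cup\{a\}}$ if $a\notin I$, and to $0$ otherwise. Let $e_{a'}$ act by the transpose. Each $V\in X_n$ is the annihilator of a \emph{pure spinor} $\psi=\sum\Delta_I\ket I$, unique up to a scalar \citep{Che54}. We identify $V$ with the line through $\psi$.

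For $1\le j<n$, define
\[
y_j(t)\ket I=\begin{cases}\ket I+t\,\ket{I\cup\{j+1\}\setminus\{j\}}&\text{if }j\in I\text{ and }j+1\notin I,\\ \ket I&\text{otherwise.}\end{cases}
\]
Let $\gamma_1$ and $\gamma_n$ toggle the membership of $1$ and $n$ in $I$. Set $y_0(t)=\gamma_1y_1(t)\gamma_1$ and $y_n(t)=\gamma_ny_{n-1}(t)\gamma_n$, and let $x_j(t)$ be the transpose of $y_j(t)$. For $n\ge2$, the $x_j$ and $y_j$ with $1\le j\le n$ form a pinning of $\Spin(2n)$. Its Borel subgroups $B_\pm$ are triangular on $\C^{2n}$, and $y_0$ is the root subgroup of $\epsilon_1+\epsilon_2$. The \emph{totally nonnegative part} $X_n^{\ge0}$ is the closure of the set of points obtained from $\ket{[n]}$ and $\ket{[n-1]}$ by applying the $y_j(t)$ with $1\le j\le n$ and $t\geq0$. It is stable under these operators, their transposes, the positive torus and $\gamma_n$. For $n\le1$ it is all of $X_n$.

Define $\rho\ket I=\ket{\{a\mid n+1-a\notin I\}}$, so that $\gamma_1=\rho\gamma_n\rho$. Conjugating the operators $e_a$ shows that $\gamma_n$ acts on $V$ by exchanging $e_n$ and $e_{n'}$. Likewise $\rho$ acts by the cyclic shift $e_a\mapsto e_{a+n}$, up to signs of coordinates.

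\subsection{Projected Richardson varieties and MR parametrizations}\label{MR}

We use the following results of \citep{Rie99,MR04,KLS14}, which are reviewed in \citep[Sections 2.3--2.4]{Kar18}. Let $W\subset S_{2n}$ be the Weyl group, let $P$ be the stabilizer of the point $\ket{[n]}$, and let $W^P$ be the set of $w\in W$ increasing on $[n]$. For $v\le w$, the open Richardson variety $R_{v,w}=(B_-vB_+\cap B_+wB_+)/B_+$ is smooth and irreducible. The component $\Spin(2n)/P$ of $X_n$ is the disjoint union of the images $\Pi_{v,w}$ of the $R_{v,w}$ with $w\in W^P$. If $z\in W_P$ and $\ell(vz)=\ell(v)+\ell(z)$, then $R_{vz,wz}$ projects isomorphically onto $\Pi_{v,w}$, and the totally nonnegative parts correspond. The \emph{strata} of $X_n$ are the $\Pi_{v,w}$ and their images under $\gamma_n$.

Take a reduced word for $w$, and its rightmost reduced subword for $v$. Replace the letters $s_j$ of the subword by their standard lifts $\dot s_j$, and the other letters by $y_j(t)$ with independent parameters. The product is an \emph{MR parametrization}. It is an open immersion $(\C^\times)^{\ell(w)-\ell(v)}\to R_{v,w}$, and maps the positive parameters homeomorphically onto the totally nonnegative part. These facts hold in every type.

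\subsection{Positroid varieties}

Represent $V\in\Gr(n,2n)$ as the row span of a matrix with columns $c_a$, indexed modulo $2n$. Let $f_V(a)$ be the least $b\ge a$ with $c_a\in\operatorname{span}(c_{a+1},\dots,c_b)$. Then $f_V$ is a \emph{bounded affine permutation}: it is a bijection of $\Z$ with $f_V(a^+)=f_V(a)^+$ and $a\le f_V(a)\le a^+$. For an interval $C\subset\Z$ with $|C|\le 2n$, the columns in $C$ have rank
\begin{equation}\label{rank}
\rk_V(C)=|C|-\#\{a\in C\mid f_V(a)\in C\},
\end{equation}
and these ranks determine $f_V$. Suppose $w\in S_{2n}$ is increasing on $[n]$ and on its complement. If $V$ belongs to a flag in the type $A$ open Richardson variety of $(v,w)$, then $f_V=vt_{[n]}w^{-1}$, where $t_{[n]}$ adds $2n$ to the residues in $[n]$ \citep{KLS13}.

\section{Bounded affine permutations in type $D$}\label{bound}

Let $f$ be a bounded affine permutation with $f(a')=4n+1-f(a)$. It is determined by its \emph{window} $(f(1),\dots,f(n))$. Each entry $f(a)$ equals $m$, $m'$ or $m^+$ for some $m\in[n]$, and we define $|f|\in S_n$ by $|f|(a)=m$. We call $a\in[n]$ \emph{negative} if $f(a)=m'$. It is a \emph{black fixed point} if $f(a)=a$, and a \emph{white fixed point} if $f(a)=a^+$.

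\begin{defn}
Such an $f$ has an \textbf{odd cut} at $j\in[n]$ if $|f|$ preserves $[j]$ and $[j]$ contains an odd number of negative indices. We write $\Bd_n$ for the set of those $f$ with no odd cut.
\end{defn}

For example, $\Bd_2$ consists of $(2,1^+)$, $(2',1')$ and four elements with two fixed points. Inserting or erasing a fixed point, and relabeling, preserves the absence of odd cuts.

Let $\gamma_1f$, $\gamma_nf$ and $\rho f$ be the conjugates of $f$ by the periodic transpositions $(0,1)$ and $(n,n+1)$ and by the shift $a\mapsto a+n$. These operations preserve $\Bd_n$. If $1$ is a fixed point, $\gamma_1$ changes its color. Otherwise $\gamma_1$ replaces $f(1)$ by $f(1)'$ and exchanges the values $1'$ and $1^+$. Put
\[
\Pi_f=\{V\in X_n\mid f_V=f\},\qquad \Pi_f^{>0}=\Pi_f\cap X_n^{\ge0}.
\]

\begin{lem}\label{strata}
The strata of $X_n$ are the nonempty sets $\Pi_f$, and each has $f\in\Bd_n$. For $\eta\in\{\gamma_1,\gamma_n,\rho\}$ we have $\eta\Pi_f=\Pi_{\eta f}$.
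\end{lem}

\begin{proof}
We begin as in \citep[Section 3]{Kar18}. The variety $R_{v,w}$ lies in the type $A$ Richardson variety of $(v,w)$, so $f_V=vt_{[n]}w^{-1}$ on $\Pi_{v,w}$. This permutation determines $w([n])$, hence $w$ and $v$. The transposition $\sigma=(n,n+1)$ normalizes $B_\pm$, so applying $\gamma_n$ replaces $(v,w)$ by $(\sigma v,\sigma w)$ in this argument. This identifies the strata, and proves the last claim for $\gamma_n$. That claim is clear for $\rho$, and follows for $\gamma_1$.

The formula also shows that $f=f_V$ is symmetric and has an even number of negative indices. Suppose $|f|$ preserves $[j]$, where $j<n$. By \eqref{rank} and symmetry, the intervals $[1-j,j]$ and $[j+1,2n-j]$ have ranks $j$ and $n-j$. So $V$ is a direct sum of maximal isotropic subspaces of the two coordinate subspaces. Applying the parity statement to the second summand, we find an even number of negative indices in $[j+1,n]$, and hence in $[j]$.
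\end{proof}

For $1\le j<n$, let $s_j$ be the periodic permutation exchanging $j$ with $j+1$ and $j'$ with $(j+1)'$. Call $j$ an \emph{ascent} of $f\in\Bd_n$ if $f(j)<f(j+1)$, and a \emph{descent} otherwise. An ascent is \emph{removable} if $fs_j\in\Bd_n$.

\begin{lem}\label{remove}
Let $f\in\Bd_n$ and $1\le j<n$.
\begin{enumerate}
\item If $j$ is a descent, then $fs_j\in\Bd_n$.
\item Let $j$ be an ascent. If $j$ or $j+1$ is a fixed point, then $f(j)=j$ or $f(j+1)=(j+1)^+$, and $j$ is not removable. Otherwise $j$ is removable unless $fs_j$ has an odd cut at $j$, in which case we call $j$ \textbf{blocked}.
\item If $f(j)=j+1$ or $f(j+1)=j^+$, then $j$ is removable.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying by $s_j$ affects only the cut at $j$, so (2) follows from the bounds $a\le f(a)\le a^+$. In (1), $fs_j$ is bounded. A cut at $j$ would require $|f|(j+1)\le j<|f|(j)$, whence $f(j)\le(j+1)'<j'\le f(j+1)$, a contradiction. In (3), $j$ is an ascent, and an odd cut of $fs_j$ at $j$ would give an odd cut of $f$ at $j+1$ or $j-1$ respectively.
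\end{proof}

\begin{lem}\label{first}
Suppose $f\in\Bd_n$ has no fixed points, and $n\geq1$. After possibly applying $\gamma_1$, there is a removable ascent $k$ with $2k\le|f|(1)$, such that either $k=1$ or
\[
n\ge f(1)>f(2)>\dots>f(k)>k.
\]
\end{lem}

\begin{proof}
There is no odd cut at $1$, so $|f|(1)\ge2$ and we may arrange $f(1)\le n$. Since $f(n)>n$, there is a first ascent $k$. It satisfies the displayed inequalities, so $f(1)\ge2k$. If $k\ge2$, then $k$ is not blocked, because $|f|(1)>k$. If $k=1$ is blocked, then $f(2)=1'$, and $1$ is removable for $\gamma_1f$ by Lemma \ref{remove}(3).
\end{proof}

Let $\inv(f)$ count the pairs $a<b$ with $f(a)>f(b)$ and $a+b\not\equiv1\pmod{2n}$, up to translation by $2n$. It is invariant under $\gamma_1$, $\gamma_n$ and $\rho$, and it increases when an ascent is removed. \emph{Induction on $f$} will mean induction on $n$, and then downward induction on $\inv(f)$ in the finite set $\Bd_n$.

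\begin{lem}\label{addbridge}
Suppose $\Pi_f$ is nonempty and $j$ is a descent of $f$. Then $(t,V)\mapsto y_j(t)V$ is a birational morphism $\C^\times\times\Pi_f\to\Pi_{fs_j}$, which restricts to a homeomorphism $\R_{>0}\times\Pi_f^{>0}\to\Pi_{fs_j}^{>0}$.
\end{lem}

\begin{proof}
Applying $\gamma_n$ if necessary, we may assume $\Pi_f=\Pi_{v,w}$, provided we also allow $j=n$, with $s_n=\sigma s_{n-1}\sigma$. The hypothesis becomes $f(p)>f(q)$, where $(p,q)$ is $(j,j+1)$ for $j<n$ and $(n-1,n+1)$ for $j=n$.

If exactly one of $p,q$ lies in $w([n])$, it is $p$. Then $s_jw>w$ and $s_jw\in W^P$. Otherwise either $p,q$ or $q',p'$ are consecutive values $w(k),w(k+1)$ with $k<n$. Then $s_jw=ws_k>w$, and the hypothesis says $vs_k<v$. In both cases $R_{v,s_jw}$ projects isomorphically onto $\Pi_{fs_j}$, by Section \ref{MR}.

For $t\ne0$ we have $y_j(t)\in B_-\cap B_+s_jB_+$, so $y_j(t)R_{v,w}\subseteq R_{v,s_jw}$. Since $v\le w$, prefixing $y_j(t)$ to an MR parametrization for $(v,w)$ gives one for $(v,s_jw)$. The lemma follows.
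\end{proof}

\section{The orthogonal boundary measurement map}\label{graphs}

\subsection{Marked plabic graphs}

Consider a graph embedded in a disk, with boundary vertices $1,\dots,n$ of degree one in clockwise order, in which every vertex is connected to the boundary. The edge at a boundary vertex is a \emph{leg}, and a leg ending in a leaf is a \emph{lollipop}. The \emph{wall} is the face containing the boundary arc from $n$ to $1$.

\begin{defn}
In a \textbf{marked plabic graph}, each interior vertex is black, white, or a \textbf{mark}. Marks have degree two and lie on the boundary of the wall. An orientation is \textbf{perfect} if each black vertex has exactly one outgoing edge, each white vertex has exactly one incoming edge, and each mark is a source or a sink. We require that a perfect orientation exist.
\end{defn}

Assign a nonzero weight to each of the two directions of every edge of $G$. For a perfect orientation $O$, let $\operatorname{wt}(O)$ be the product of the weights of its directed edges, and let $I(O)$ be its set of boundary sources. Define
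\[
\psi_G=\sum_O\operatorname{wt}(O)\,\ket{I(O)}\in\mathbb S_n .
\]
Three kinds of \emph{gauge transformation} change $\psi_G$ only by a scalar. We may multiply both weights of an edge by $c$, multiply all incoming weights at a colored vertex by $c$, or multiply the two incoming weights at a mark by $c$ and $c^{-1}$. Fixing the gauge along a spanning forest rooted at the boundary shows that weightings modulo gauge form a torus $T_G$ of dimension
\[
d(G)=\#\text{edges}-\#\text{interior vertices}=\#\text{faces}-1 .
\]
The \emph{boundary measurement map} $\partial_G$ is the rational map from $T_G$ to $\mathbb P(\mathbb S_n)$ given by $\psi_G$. It is defined everywhere on the positive part $T_G^{>0}$.

\begin{rmk}
Without marks, this is the usual boundary measurement map \citep{PSW09}. In terms of matchings, a mark between two vertices of the same color acts as a single edge joining them. So we are considering dimers on planar graphs which fail to be bipartite only along the wall.
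\end{rmk}

A \emph{trip} turns maximally left at white vertices and maximally right at black vertices, and passes through marks. If the trip from $a$ ends at $b$, the \emph{signed trip permutation} sends $a$ to $b$ or $b'$, according as the trip passes through marks an even or odd number of times.

\subsection{Local moves}

The first three moves are Postnikov's. All moves may be reversed, as long as marks stay on the wall.
\begin{enumerate}
\item[(M1)] Reverse the colors around a face bounded by four trivalent vertices of alternating colors.
\item[(M2)] Contract an edge joining two distinct vertices of the same color.
\item[(M3)] Remove a colored vertex of degree two.
\item[(M4)] Remove two adjacent marks, or remove a mark adjacent to a leaf and recolor the leaf.
\end{enumerate}
Now take a face other than the wall, bounded by a cycle consisting of one mark and some trivalent vertices. Let $u$ and $v$ be the neighbors of the mark. The edges leaving the cycle at $u$ and $v$ border the wall, and we call them the \emph{outer edges}.
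\begin{enumerate}
\item[(M5)] Suppose there are three trivalent vertices, with $u,v$ of one color and the third of the other. Reverse their colors, and add a mark to either outer edge.
\item[(M6)] Suppose there are four trivalent vertices, of alternating colors. Reverse their colors, and add a mark to both outer edges.
\end{enumerate}
We need only Postnikov's reductions.
\begin{enumerate}
\item[(R1)] Replace a two-sided face between a trivalent black and a trivalent white vertex by a single edge, removing both vertices.
\item[(R2)] If a leaf is attached to a trivalent vertex of the other color, delete both. End the two remaining edges with leaves of the color of the old leaf.
\end{enumerate}
Whenever an operation creates a component without boundary vertices, we discard it. Write $G\sim H$ if $G$ and $H$ are related by moves, and $G\to H$ if moves and reductions transform $G$ into $H$. Call $G$ \emph{reduced} if there is no $H$ with $G\to H$ and $d(H)<d(G)$.

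A tree without boundary vertices, attached by one edge, collapses to a leaf by (M2)--(M4). Indeed, consider a vertex all of whose children are leaves. If it is a mark, use (M4). If it is colored, at most one child has the other color, since a perfect orientation exists. Then (M2) and (M3) apply.

\begin{lem}\label{invariance}
A move from $G$ to $H$ preserves $d$ and the signed trip permutation. It induces a birational map $T_G\dashrightarrow T_H$ which commutes with $\partial$, is a homeomorphism on positive parts, and preserves the logarithmic volume form up to sign. Except for \textup{(M1)}, this map is an isomorphism.

A reduction preserves $\partial_G(T_G^{>0})$. It either decreases $d$, or is a composition of moves.
\end{lem}

\begin{proof}
For (M2)--(M4), perfect orientations and trips correspond directly. Move (M1) preserves trips, and up to a monomial map it is the substitution $(a,b,c,d)\mapsto(a,b,c,d)/(ac+bd)$ \citep[Sections 2.8--2.9]{Kar18}. This has the stated properties; the invariance of the volume form was observed in \citep{ABCGPT16}.

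For (M5) and (M6), regard each picture in Figure \ref{moves} as a graph, with legs numbered from left to right. Both graphs for (M5) have trips $(3',2',1)$ and four perfect orientations, with source sets $1,2,3,123$. In a suitable gauge their weights are $1$ and three independent coordinates. Both graphs for (M6) have trips $(3',4,1,2')$ and six perfect orientations. In suitable coordinates $a,b,c,s$ on the two tori, the weights are
\[
\begin{array}{c|cccccc}
I&1&2&3&123&124&134\\\hline
\text{left}&b&1&c&a&s&cs\\
\text{right}&a&c&1&b&cs&s
\end{array}
\]
So both maps are isomorphisms onto the subtorus $\Delta_2\Delta_{134}=\Delta_3\Delta_{124}$. For each move we obtain a monomial isomorphism of tori commuting with $\partial$, and hence with rescaling the legs. It therefore extends to any larger graph. The other instances of these moves follow by reflecting, and by adding marks to the outer edges.

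Reduction (R1) replaces two weights by their sum and decreases $d$. Reduction (R2) only records forced directions, and decreases the number of edges minus vertices by one. Hence it decreases $d$ unless it cuts off a tree. In that case the tree collapses to a leaf, which must have the color of the trivalent vertex. Then (M2) and (M3) have the same effect as the reduction.
\end{proof}

\subsection{Building graphs from the boundary}

We use the following operations on graphs, composed from right to left.
\begin{itemize}
\item $L_a^\circ$ and $L_a^\bullet$ insert a white or black lollipop in position $a$. On spinors they insert a new index, which is always or never in $I$, respectively.
\item $D_a^\circ$ and $D_a^\bullet$ turn boundary vertex $a$ into a white or black leaf. On spinors they keep the terms with $a\notin I$ or $a\in I$, respectively, and erase the index $a$. We apply them only when some term survives.
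\item $\gamma_1$ and $\gamma_n$ put a mark on the first or last leg.
\item $y_j$, for $1\le j<n$, joins a new white vertex on leg $j$ to a new black vertex on leg $j+1$. This multiplies $T_G$ by a factor $\C^\times$, and acts on spinors by $y_j(t)$. We set $y_0=\gamma_1y_1\gamma_1$ and $y_n=\gamma_ny_{n-1}\gamma_n$.
\item $Y_j^\circ\sim y_jL_{j+1}^\bullet$ and $Y_j^\bullet\sim y_jL_j^\circ$ split leg $j$ in two at a white or black trivalent vertex.
\item $\rho$ reflects the graph and reverses all colors.
\end{itemize}
These operations respect $\sim$ and $\to$. A deletion $D$ decreases $d$ unless it cuts off a tree, in which case $d$ is unchanged.

\begin{lem}
We have the relations
\begin{gather}
y_{j+1}Y_j^\circ\sim Y_j^\circ y_j,\qquad y_jY_{j+1}^\bullet\sim Y_{j+1}^\bullet y_j,\label{flip}\\
y_jy_{j+1}y_j\sim y_{j+1}y_jy_{j+1},\label{braid}\\
y_0y_1\sim y_1y_0,\label{commute}\\
y_1\gamma_1Y_1^\circ\gamma_1Y_1^\bullet\sim y_2Y_1^\bullet\gamma_1Y_1^\bullet,\label{triangle}\\
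y_1y_2\gamma_1Y_1^\bullet\sim y_2\gamma_1Y_1^\bullet y_0,\label{square}\\
y_jy_j\to y_j,\qquad y_jL_j^\bullet\to L_j^\bullet,\qquad y_jL_{j+1}^\circ\to L_{j+1}^\circ,\label{red}\\
D_{j+1}^\circ y_j\to D_{j+1}^\circ,\qquad D_{j+1}^\bullet Y_j^\circ\to L_j^\bullet D_j^\bullet.\label{del}
\end{gather}
\end{lem}

\begin{proof}
Each relation in \eqref{flip} contracts an edge by (M2) and expands it the other way. In \eqref{braid}--\eqref{square}, each side encloses one face. If two adjacent vertices of that face have the same color, contract and expand so that only one of them remains on the face. The two sides of \eqref{braid} now differ by (M1). Those of \eqref{commute} are marked triangles with $u,v$ white, carrying a mark on different outer edges; they differ by two moves (M5) and one move (M4). The sides of \eqref{triangle} differ by one move (M5), and those of \eqref{square} by one move (M6). Up to (M2) and (M3), the first relation in \eqref{red} is (R1), and the remaining four are (R2).
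\end{proof}

By (M2) and (M3), we may assume that all colored vertices have degree one or three. We compare the size of such graphs by the number of interior vertices, and then by $n$.

\begin{lem}\label{peel}
Every nonempty graph of this kind arises from a smaller one by adding a lollipop, by applying $\gamma_n$, by adding an edge between new boundary vertices $j$ and $j+1$, or by merging legs $j$ and $j+1$ at a trivalent vertex. Up to \textup{(M2)} and \textup{(M3)}, the third operation is $y_jL_j^\circ L_j^\bullet$, a white merge is $D_{j+1}^\bullet y_j$, and a black merge is $D_j^\circ y_j$.
\end{lem}

\begin{proof}
Suppose there is no lollipop, and no edge joining boundary vertices $j$ and $j+1$. By planarity some leg ends at an interior vertex; let $a$ be the last such leg. If that vertex is trivalent, remove it. If it is a mark, then $a=n$. For otherwise leg $a+1$ would join a boundary vertex before $a$, and separate the mark from the wall.
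\end{proof}

\section{Bridge graphs for $\OG(n,2n)$}\label{bridges}

A \emph{bridge} is an operation $b=\eta y_j\eta$, where $1\le j<n$ and $\eta\in\{1,\gamma_1,\gamma_n,\gamma_1\gamma_n\}$. Marks on legs other than $j$ and $j+1$ cancel, so for $n\ge3$ the bridges are $y_0,\dots,y_n$. We say $b$ is \emph{removable} from $f$ if $j$ is removable for $\eta f$, and we put $f/b=\eta((\eta f)s_j)$.

\begin{defn}
The empty graph is the \textbf{bridge graph} for the element of $\Bd_0$. For $n>0$, a bridge graph for $f\in\Bd_n$ is obtained in one of two ways. We may apply a removable bridge $b$ to a bridge graph for $f/b$. Or we may erase a fixed point of $f$, take a bridge graph for the result, and insert a lollipop of that position and color.
\end{defn}

By Lemma \ref{first} and induction, every $f\in\Bd_n$ has a bridge graph, whose signed trip permutation is $f$ modulo $2n$. Up to (M4), the operations $\gamma_1$, $\gamma_n$ and $\rho$ carry bridge graphs for $f$ to bridge graphs for $\gamma_1f$, $\gamma_nf$ and $\rho f$.

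\begin{prop}\label{unique}
Any two bridge graphs for $f$ are related by moves. We denote any one of them by $G_f$.
\end{prop}

\begin{proof}
We use induction on $f$. For any $h$ to which the proposition applies, Lemma \ref{remove}(3) gives
\begin{equation}\label{split}
G_h\sim Y_j^\circ G_g\ \text{ if }h(j)=j+1,\qquad G_h\sim Y_j^\bullet G_g\ \text{ if }h(j+1)=j^+,
\end{equation}
where $g$ is obtained by erasing that entry from the window of $h$. We leave the relabeling implicit. Conjugating by $\gamma_1$ gives
\begin{equation}\label{msplit}
G_h\sim\gamma_1Y_1^\bullet G_{(h(1)',h(3),\dots,h(n))}\quad\text{if }h(2)=1'.
\end{equation}

Suppose $f$ has a fixed point $a$. If the last step of a bridge graph does not insert the lollipop at $a$, then it does not involve leg $a$, by Lemma \ref{remove}(2). By induction we may assume that the previous step inserts this lollipop, and we may then exchange the two steps. So the result follows from the case $n-1$.

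Now suppose $f$ has no fixed points. If $n=2$, every bridge graph is equivalent to a single edge with zero or one marks, as determined by $f$. Let $n\ge3$, and choose $k\le n-2$ as in Lemma \ref{first}. For a removable bridge $y_j$, write $G^j=y_jG_{f/y_j}$. We must show $G^j\sim G^k$ for $j\neq k$.

If $j=n$, apply $\gamma_n$ to replace $j$ by $n-1$. If $j=0$ and $k\ge2$, apply $\gamma_1$ to replace $j$ by $1$. These changes preserve $|f|$ and the removability of $y_k$. They also preserve the descent at $k-1$ when $k\ge2$. Three cases remain.

\emph{Case 1: $|j-k|\ge2$.} By Lemma \ref{remove}(2), each bridge is still removable after the other is removed. The two bridges commute, so $G^j\sim G^k$.

\emph{Case 2: $j=0$ and $k=1$.} Here $f/y_0=(f(2)',f(1)',\dots)$. Since $1<f(1)<f(2)\ne1'$, the bridge $y_1$ is removable from $f/y_0$. Applying $\gamma_1$, we see that $y_0$ is removable from $f/y_1$. Both results equal $(f(1)',f(2)',\dots)$, so \eqref{commute} applies.

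\emph{Case 3: $j=k+1$.} Display only the entries in positions $k,k+1,k+2$, and write $f=(p,q,r)$ with $p<q<r$. Both $(q,p,r)$ and $(p,r,q)$ lie in $\Bd_n$. By \eqref{split} and \eqref{flip},
\begin{align*}
G^k\sim Y_k^\circ y_kG_{(r,q)}&\sim y_{k+1}Y_k^\circ G_{(r,q)}\sim G^{k+1}&&\text{if }p=k+1,\\
G^k\sim y_kY_{k+1}^\bullet G_{(q,p)}&\sim Y_{k+1}^\bullet y_kG_{(q,p)}\sim G^{k+1}&&\text{if }r=(k+1)^+.
\end{align*}
Otherwise $k+2\le p<r\le k^+$, and all six rearrangements of $(p,q,r)$ are bounded. An odd cut at $k$ depends only on the first of the three entries, and one at $k+1$ only on the last. So if $(r,q,p)$ has no odd cut, then all six lie in $\Bd_n$, and \eqref{braid} applies.

Suppose $(r,q,p)$ has an odd cut at $k$ or $k+1$. This forces $k=1$, since otherwise $|f|(1)\ge2k>k+1$. An odd cut at $1$ means $r=1'$, and an odd cut at $2$ means $(q,r)=(2',1^+)$.

Let $r=1'$. Then $y_2$ is removable from $(q,p,1')$, since $(q,1',p)$ has a cut at $2$ only if $q=2'$, and that cut is even. By \eqref{msplit},
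\[
G^1\sim y_1y_2\gamma_1Y_1^\bullet G_{(q',p)},\qquad G^2\sim y_2\gamma_1Y_1^\bullet G_{(p',q)}.
\]
Since $p<q$, the bridge $y_0$ is removable from $(p',q)\in\Bd_{n-1}$, leaving $(q',p)$. So \eqref{square} gives $G^1\sim G^2$.

Finally let $f=(p,2',1^+)$. Erasing the entry $2$ from $\gamma_1(f/y_1)=(2,p,1')$, or the entry $1^+$ from $f/y_2=(p,1^+,2')$, gives the same $h\in\Bd_{n-1}$, and $h(2)=1'$. Thus $G^1\sim y_1\gamma_1Y_1^\circ G_h$ and $G^2\sim y_2Y_1^\bullet G_h$. Now \eqref{msplit} and \eqref{triangle} give $G^1\sim G^2$.
\end{proof}

Next we show that adding bridges and deleting boundary vertices lead back to bridge graphs.

\begin{lem}\label{absorb}
Let $1\le j<n$. If $j$ is a descent of $f$, then $y_jG_f\sim G_{fs_j}$. If $j$ is an ascent, then $y_jG_f\to G_f$.
\end{lem}

\begin{proof}
The first claim is Lemma \ref{remove}(1). For the second we use induction on $f$. If $j$ is removable, or if $j$ or $j+1$ is a fixed point, use \eqref{red}. Any other lollipop commutes with $y_j$. So we may assume that $f$ has no fixed points and $j$ is blocked.

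If $j=1$, then $f(2)=1'$, and \eqref{msplit} gives $G_f\sim y_0L_1^\bullet G_g$ for some $g$. We have $y_1y_0L_1^\bullet\sim y_0y_1L_1^\bullet\to y_0L_1^\bullet$.

If $j\ge2$, then $|f|(1)\le j$, and we are free to apply $\gamma_1$. For $j=2$ we may thus assume $f(1)=2$. Then $y_2G_f\sim y_2Y_1^\circ G_g\sim Y_1^\circ y_1G_g$, where $1$ is an ascent of $g$, and induction applies. For $j\ge3$, Lemma \ref{first} gives a removable $k\le j/2$. Then $k\le j-2$, so $y_jG_f\sim y_ky_jG_{fs_k}\to y_kG_{fs_k}$ by induction.
\end{proof}

Suppose $|f|(a)\ne a$. The \emph{splice} of $f$ for $D_a^\circ$ is obtained by erasing the residue classes of $a$ and $a'$, and setting
\[
f^{-1}(a)\mapsto f(a),\qquad f^{-1}(a')\mapsto f(a')-2n
\]
periodically. The splice for $D_a^\bullet$ is defined by exchanging the roles of $a$ and $a'$.

\begin{lem}\label{delete}
Let $D$ be $D_a^\circ$ or $D_a^\bullet$, and suppose $DG_f$ is defined. Then $DG_f\to G_h$ for some $h\in\Bd_{n-1}$. If $a$ is not a fixed point and $d(G_h)=d(G_f)-1$, then $|f|(a)\ne a$ and $h$ is the splice of $f$.
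\end{lem}

\begin{proof}
We use induction on $f$. Note that $D$ can cut off a tree from a bridge graph only at a fixed point, as one sees from the trips. A lollipop at $a$ is simply discarded. Any other lollipop commutes with $D$ and with splicing. So assume $f$ has no fixed points.

Using $\rho$, we may assume that $a>(n+1)/2$, or that $a=(n+1)/2$ and $D=D_a^\circ$. Then $\gamma_1$ commutes with $D$ and with splicing. So Lemma \ref{first} gives a removable $k\le n/2<a$.

If $a>k+1$, then $DG_f\sim y_kDG_{fs_k}\to y_kG_g$ for some $g$, and Lemma \ref{absorb} applies. The condition on $d$ forces $d(G_g)=d(G_{fs_k})-1$ and $h=gs_k$. The second claim follows, as splicing commutes with multiplication by $s_k$.

If $D=D_{k+1}^\circ$, then $DG_f\to DG_{fs_k}$ by \eqref{del}, and induction applies. The condition on $d$ forces $k+1$ to be a fixed point of $fs_k$, necessarily black. Then $f(k)=k+1$, and $h$ is obtained by erasing this entry. This is the splice.

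If $D=D_{k+1}^\bullet$, then $n=2k$. We have $f(k)=k+1$: for $k\ge2$ this follows from the inequalities in Lemma \ref{first}, and for $k=1$ from the list of $\Bd_2$. Hence $DG_f\sim DY_k^\circ G_g\to L_k^\bullet D_k^\bullet G_g$ by \eqref{split} and \eqref{del}, and induction applies. The condition on $d$ forces $k$ to be a white fixed point of $g$. Then $f(k+1)=k^+$ and $h(k)=k$, which is again the splice.
\end{proof}

Lemmas \ref{peel}, \ref{absorb} and \ref{delete} now give the following, by induction on the size of the graph.

\begin{prop}\label{normal}
For every marked plabic graph $G$ there is an $f\in\Bd_n$ with $G\to G_f$.
\end{prop}

\section{Total nonnegativity for $\OG(n,2n)$}\label{positivity}

\begin{lem}\label{stable}
Let $L$ insert a lollipop. Then $L\psi\in X_n^{\ge0}$ if and only if $\psi\in X_{n-1}^{\ge0}$. Moreover, $\gamma_1$ preserves $X_n^{\ge0}$.
\end{lem}

\begin{proof}
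The first claim is clear for $n\le2$, so let $n\ge3$. The map $L_1^\circ$ intertwines the pinning of $\Spin(2n-2)$ with the generators numbered $2,\dots,n$. Its image consists of the strata $\Pi_{v,w}$ with $w(1)=1$ and their images under $\gamma_n$. Their MR parametrizations are those of $X_{n-1}$, so the claim holds for $L_1^\circ$.

Projecting a spinor onto the terms with $a\in I$, or onto those with $a\notin I$, is a limit of the positive torus action. So it preserves total nonnegativity whenever the result is nonzero. Applying $x_a(1)$ or $y_a(1)$, followed by such a projection, moves a lollipop between positions $a$ and $a+1$ in either direction. Also $\gamma_n$ recolors a lollipop in the last position. The first claim follows for every $L$.

Each projection has the form $LD$, so deletions also preserve total nonnegativity. By Lemma \ref{peel}, all boundary measurements of positive weightings lie in $X_n^{\ge0}$. They are dense there, since they include all products of the $y_j(t)$ with $t>0$ applied to $\ket{[n]}$ or $\ket{[n-1]}$. This set of measurements is stable under $\gamma_1$, and hence so is its closure.
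\end{proof}

\begin{prop}\label{param}
For every $f\in\Bd_n$, the set $\Pi_f$ is nonempty. The boundary measurement map of $G_f$ is birational onto $\Pi_f$, and restricts to a homeomorphism $T_{G_f}^{>0}\to\Pi_f^{>0}$.
\end{prop}

\begin{proof}
Follow the construction of $G_f$. An index $a$ is a white or black fixed point of $f_V$ exactly when $e_a$ or $e_{a'}$ lies in $V$. So inserting a lollipop maps a stratum isomorphically onto a stratum. The same holds for $\gamma_1$ and $\gamma_n$, by Lemma \ref{strata}. All of these match the totally nonnegative parts, by Lemma \ref{stable}. For the operations $y_j$, use Lemma \ref{addbridge}.
\end{proof}

\begin{thm}\label{main}
The cells of $\OG(n,2n)_{\ge0}$ are the sets $\Pi_f^{>0}$ with $f\in\Bd_n$. Let $G$ be a marked plabic graph with $n$ boundary vertices.
\begin{enumerate}
\item There is a unique $f_G\in\Bd_n$ with $\partial_G(T_G^{>0})=\Pi_{f_G}^{>0}$. Every element of $\Bd_n$ arises from a reduced graph.
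\item $G$ is reduced if and only if $d(G)=\dim\Pi_{f_G}$, and if and only if $\partial_G$ is injective on $T_G^{>0}$.
\item If $G$ is reduced, then $\partial_G$ is birational onto $\Pi_{f_G}$, and is a homeomorphism from $T_G^{>0}$ to $\Pi_{f_G}^{>0}$. The signed trip permutation of $G$ is $f_G$ modulo $2n$.
\item Reduced graphs $G$ and $H$ have $f_G=f_H$ if and only if they are related by \textup{(M1)--(M6)}.
\end{enumerate}
\end{thm}

\begin{proof}
The first sentence follows from Lemma \ref{strata} and Proposition \ref{param}. Choose $f$ with $G\to G_f$. By Lemma \ref{invariance} and Proposition \ref{param}, the image of $T_G^{>0}$ is $\Pi_f^{>0}$, and $d(G)\ge d(G_f)=\dim\Pi_f$. The same inequality holds for every $H$ with $G\to H$. So equality implies that $G$ is reduced, and in particular $G_f$ is reduced.

Conversely, if $G$ is reduced, then no step from $G$ to $G_f$ decreases $d$. Hence $G\sim G_f$ by Lemma \ref{invariance}. This gives (3), (4) and the first equivalence in (2). Finally, if $\partial_G$ is injective on $T_G^{>0}$, then $d(G)\le\dim\Pi_f$ by invariance of domain.
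\end{proof}

\section{Network parametrizations of projected Richardson varieties}\label{complex}

Square moves are only birational, so Theorem \ref{main} does not control every complex weighting. We first treat the deletion of a boundary vertex.

\begin{lem}\label{regular}
In Lemma \ref{delete}, suppose $a$ is not a fixed point and $d(G_h)=d(G_f)-1$. Then $D$ defines a morphism $\Pi_f\to\Pi_h$.
\end{lem}

\begin{proof}
Take $D=D_a^\circ$; for the other color, exchange $a$ and $a'$. Let $V\in\Pi_f$ have spinor $\psi$. Since $e_a\notin V$, the spinor $D\psi$ is nonzero. Comparing it with $e_a\psi$ shows that $U=DV$ is the image of $V\cap e_a^\perp$ in $e_a^\perp/\C e_a$, up to signs of coordinates.

Let $C=[i,j]$ be an interval with $|C|\le2n$, and keep the old labels for the columns of $U$. Then
\[
\rk_U(C)=\rk_V(C\cup\{a'\}\setminus\{a\})-1 .
\]
Let $r_f(C)$ and $r_h(C)$ be the ranks prescribed by \eqref{rank} on $\Pi_f$ and $\Pi_h$. The Zariski dense set $\Pi_f^{>0}$ maps into $\Pi_h$, so $\rk_U(C)\le r_h(C)$. We must prove the reverse inequality.

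Set $\alpha(C)=1$ if $C$ contains a representative of $a$ but neither its image nor its preimage under $f$, and $\alpha(C)=0$ otherwise. Set $\delta=1$ if $C$ contains a representative of $a'$, and $\delta=0$ otherwise. If $a\in C$ and $\alpha(C)=0$, then column $a$ lies in the span of the other columns of $C$.

For a set $K$ of residues, let $K^*$ be the complement of $\{c'\mid c\in K\}$. Since $V=V^\perp$, we have $\rk_V(K)=|K|-n+\rk_V(K^*)$. If $\delta=0$, this gives $\rk_V(C\cup\{a'\})\ge r_f(C)+1-\alpha(C^*)$. If $\delta=1$, then $\alpha(C^*)=0$. In both cases
\begin{equation}\label{lower}
\rk_U(C)\ge r_f(C)-\alpha(C)-\delta-\alpha(C^*).
\end{equation}

We check that the right side is $r_h(C)$, using that $h$ is the splice. By \eqref{rank}, a rank is the number of points of $C$ minus the number of arcs $c\mapsto f(c)$ inside $C$. Erasing $a$ and joining its two arcs lowers this count by $\alpha(C)$. Erasing $a'$ removes $\delta$ points, and replaces the arcs $p\mapsto a'\mapsto q$ by $p\mapsto q-2n$. Since $h$ is bounded, $a'-2n<p\le q-2n<a'$.

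If $\delta=1$, translate $C$ so that it contains $a'$. Both before and after the replacement, $C$ contains one of these arcs or its translate for each of the conditions $p\ge i$ and $q\le j$ that holds. If $\delta=0$, translate $C$ to lie between $a'-2n$ and $a'$. It contains no old arc, and it contains the new arc exactly when $p\ge i$ and $q-2n\le j$. As $p+2n=f^{-1}(a)'$ and $q-2n=f(a)'$, this means $\alpha(C^*)=1$. So \eqref{lower} says $\rk_U(C)\ge r_h(C)$.
\end{proof}

Let $\omega_f$ be the rational top form on $\Pi_f$ which pulls back to the logarithmic volume form on $T_G$, for a reduced graph $G$ with $f_G=f$. Up to sign it is independent of $G$, by Theorem \ref{main} and Lemma \ref{invariance}.

\begin{lem}\label{form}
The form $\omega_f$ is regular on $\Pi_f$.
\end{lem}

\begin{proof}
We may assume $n\ge2$. We use induction on the codimension, and we may apply $\gamma_1$ and $\gamma_n$ freely. If $f$ has a descent $j$, then the morphism of Lemma \ref{addbridge} pulls $\omega_{fs_j}$ back to $\pm\,dt/t\wedge\omega_f$. Hence $\omega_f$ is regular.

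If no such conjugate of $f$ has a descent, then $\Pi_f^{>0}$ is stable under all positively weighted bridges, by Lemma \ref{absorb}. The corresponding root subgroups generate $\Spin(2n)$, so $\Pi_f$ is dense in its component. We may therefore assume $\Pi_f\cong R_{e,w}$. For a reduced word $w=s_{i_1}\cdots s_{i_m}$, the MR parametrization $y_{i_1}(t_1)\cdots y_{i_m}(t_m)\ket{[n]}$ comes from a reduced graph. So $\omega_f=\pm\bigwedge dt_k/t_k$.

Let $Z$ be the Bott--Samelson variety of this word, with boundary divisors $Z_1,\dots,Z_m$. Let $E$ be the pullback to $Z$ of the reduced complement of $B_-B_+/B_+$. The divisor $E+\sum Z_k$ is anticanonical \citep[Proposition 2.2.2]{BK05}. So it is the divisor of poles of a form without zeros, which is regular on its complement $R_{e,w}$. The coordinates $t_k$ define a chart $\C^m\subset Z$ which misses $E$, and in which $Z_k=\{t_k=0\}$. This form is therefore a constant multiple of $\omega_f$.
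\end{proof}

\begin{thm}\label{immersion}
Let $G$ be a reduced marked plabic graph. Then $\partial_G$ is defined on all of $T_G$, and is an open immersion $T_G\to\Pi_{f_G}$.
\end{thm}

\begin{proof}
We first show that $\partial_G$ is a morphism to $\Pi_{f_G}$, by induction using Lemma \ref{peel}. This property is unaffected by (M2)--(M4). If $LG_0$ or $\gamma_nG_0$ is reduced, then so is $G_0$, and the property passes from $G_0$ to the larger graph. The same holds for $y_jG_0$, by Lemmas \ref{absorb} and \ref{addbridge}.

It remains to treat a merge $G=DG_1$, where $G_1=y_jG_0$ and $D$ deletes leg $a$. Here $d(G)=d(G_0)=d(G_1)-1$. Put $f=f_{G_1}$.

Suppose $a$ is not a fixed point of $f$. Rescaling leg $a$ acts on $\Pi_f^{>0}$ with one-dimensional orbits, and $D$ is constant on them. Hence $d(G)\le\dim\Pi_f-1$, so $G_1$ is reduced. The property holds for $G_1$, and passes to $G$ by Lemma \ref{regular}.

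Suppose $a$ is a fixed point. Then in every perfect orientation of $G_1$, and hence of $G_0$, leg $a$ has the direction required by $D$. So the bridge acts trivially, and $DG_0$ gives the same cell as $G$. Thus $d(DG_0)\ge d(G)=d(G_0)$, and $D$ cuts off a tree from $G_0$. In $G$ this tree collapses to a leaf with the color of the merging vertex. So (M2)--(M4) transform $G$ into the smaller graph $DG_0$, and induction applies.

By Lemma \ref{form}, the morphism $\partial_G$ pulls a regular top form on the smooth variety $\Pi_{f_G}$ back to a nowhere vanishing form. So it is \'etale. It is also birational, and hence an open immersion by Zariski's main theorem.
\end{proof}

\begin{rmk}
It follows that $G$ is reduced if and only if the differential of $\partial_G$ is injective at the point where all weights are $1$. We do not give a criterion purely in terms of trips.
\end{rmk}

\section{The odd orthogonal Grassmannian}\label{typeB}

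The space $\mathbb S_n$ is also the spin representation of $\Spin(2n+1)$. The operators $y_j(t)$ with $j<n$ are unchanged, while $y_n(t)$ now adds $t\ket{I\setminus\{n\}}$ to $\ket I$ when $n\in I$. The orbit of the point $\ket{[n]}$ is $\OG(n,2n+1)$. The Weyl group is that of type $C$, so the strata $\Pi^B_f$ are indexed by Karpman's permutations $f=vt_{[n]}w^{-1}$.

A \emph{symmetric plabic graph} $H$ has $2n$ boundary vertices and no marks. It is preserved, with colors reversed, by a reflection which exchanges $a$ with $a'$ and fixes no vertex. Cut $H$ along the axis, and let $H_+$ be the half containing $1,\dots,n$. The cut edges have \emph{free ends}. Define perfect orientations, $T_{H_+}$ and $\partial_{H_+}$ as before, with no condition and no gauge transformation at the free ends.

\begin{thm}\label{odd}
Let $H$ be a reduced symmetric plabic graph with bounded affine permutation $f$. Then $\partial_{H_+}$ is birational onto $\Pi^B_f$, and maps $T_{H_+}^{>0}$ homeomorphically onto its totally nonnegative part. Every stratum of $\OG(n,2n+1)$ arises in this way.
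\end{thm}

\begin{proof}
By \citep[Section 5.2]{Kar18}, reduced symmetric graphs with the same permutation are related by symmetric moves. On $H_+$ these are (M1)--(M3) and one more move. The latter exchanges the opposite colors of two adjacent trivalent vertices, each of which carries a free end. Viewed as $2\times2$ matrices up to scalars, its two sides are the lower-diagonal-upper and upper-diagonal-lower factorizations. Both are birational, and both parametrize the totally positive matrices. So it is enough to construct one graph for each $f$.

We realize an MR parametrization for $(v,w)$ by induction on $\ell(w)$, starting from $n$ white lollipops. Let $s_j$ be the first letter of the word for $w$. If $v\le s_jw$, the first factor is $y_j(t)$. Add the corresponding symmetric bridge, or pair of bridges, to the graph for $(v,s_jw)$. The result is reduced, with permutation $f$ \citep[Sections 2.8 and 4]{Kar18}. On the half graph this operation acts by $y_j(t)$.

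Otherwise the first factor is $\dot s_j$, and the rest parametrizes $(\tilde v,\tilde w)=(s_jv,s_jw)$. Recall that $u\le\tilde w$ if and only if $u(a)\le\tilde w(a)$ for all $a\in[n]$ \citep[Section 2.3]{Kar18}. Since $\tilde v\le\tilde w$ and $s_j\tilde v\not\le\tilde w$, some $a\in[n]$ has $\tilde v(a)=\tilde w(a)\in\{j,(j+1)'\}$. So the graph for $(\tilde v,\tilde w)$ has a white lollipop at $j$ or a black lollipop at $j+1$. For $j<n$, the element $\dot s_j$ then acts on its spinor by exchanging the indices $j$ and $j+1$, without signs. This moves the lollipop past its neighbor. For $j=n$, it recolors the lollipop. Making this change on both halves gives a reduced symmetric graph, and conjugates the permutation by $s_j$, as required.
\end{proof}

\end{document}
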